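\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hhalf}{\R^n_+}
\newcommand{\bdH}{\partial\R^n_+}
\newcommand{\Dp}{\dot W^{1,p}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\dv}{\operatorname{div}}
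\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Multi-bubble stability for the Sobolev trace inequality]
{Sharp Multi-bubble Critical-Point Stability for the Sobolev Trace and
Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and $1<p<n$. We show that, near a sum of $\nu$ weakly
interacting trace bubbles, the Euler--Lagrange residual of the Sobolev
trace inequality controls both the interaction between the bubbles and
the $p$-th power of the gradient distance to such sums. For $\nu\ge2$
and $p\ne2$, the power $p$ is optimal in every dimension. This extends
the one-bubble theorem of Yu and Zhou~\cite{YZ} to any number of
bubbles. The same proof applies to the critical $p$-Laplace equation in
$\R^n$, where it gives the sharp analogue for $p\ne2$ of the theorems
of Figalli--Glaudo~\cite{FG} and Deng--Sun--Wei~\cite{DSW}.
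\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

Let $n\ge2$ and $1<p<n$, and write
\[
 p^*:=\frac{np}{n-p},\qquad p_*:=\frac{(n-1)p}{n-p},\qquad
 p':=\frac p{p-1},\qquad
 \alpha:=\frac{n-p}p,\qquad \beta:=\frac{n-p}{p-1}.
\]
For $\Omega=\R^n$ or $\Omega=\Hhalf$, the space $\Dp(\Omega)$ consists
of the functions in $L^{p^*}(\Omega)$ with gradient in $L^p(\Omega)$,
and it is normed by $\|\nabla u\|_p$. The extremals of the Sobolev
inequality were found by Aubin and Talenti~\cite{Aubin,Talenti}. After
normalization, the positive ones solve
\begin{equation}
 -\dv(|\nabla u|^{p-2}\nabla u)=|u|^{p^*-2}u\qquad\text{in }\R^n
 \label{eq:sobolev}
\end{equation}
and are called bubbles. A bounded sequence of nonnegative approximate
solutions of \eqref{eq:sobolev} splits into finitely many weakly
interacting bubbles. This is due to Struwe~\cite{Struwe} for $p=2$; for
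general $p$ see Mercuri--Willem~\cite{MW} and
Antonini--Ciraolo--Gatti~\cite{ACG}. The quantitative problem is to
bound the gradient distance $d_\nu(u)$ from $u$ to the sums of $\nu$
bubbles by the dual norm $\Gamma(u)$ of the residual.

For $p=2$ the answer is known. Ciraolo, Figalli and Maggi~\cite{CFM}
proved $d_1\le C\Gamma$. For $\nu\ge2$, Figalli and Glaudo~\cite{FG}
and Deng, Sun and Wei~\cite{DSW} obtained the optimal bounds
\[
 d_\nu\le C
 \begin{cases}
  \Gamma,&3\le n\le5,\\
  \Gamma|\log\Gamma|^{1/2},&n=6,\\
  \Gamma^{\frac{n+2}{2(n-2)}},&n\ge7.
 \end{cases}
\]
For $p\ne2$, Liu and Zhang~\cite{LZ}, building on the stability theorem
of Figalli and Zhang~\cite{FZ} for the inequality itself, proved the
sharp estimate
\begin{equation}
 d_1(u)^{\max\{1,p-1\}}\le C\,\Gamma(u).
 \label{eq:one-bubble}
\end{equation}
Ciraolo and Gatti~\cite{CG} independently obtained a one-bubble estimate
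with a non-sharp exponent. The case of several bubbles is stated as an
open problem in \cite{ACG} and in \cite{FLY}. We know of no previous
rate for $\nu\ge2$ and $p\ne2$.

The situation for the trace inequality is parallel. Its extremals are
known from \cite{Escobar,Nazaret,MN}, and Zhou~\cite{Zhou} classified
the positive finite-energy solutions of its Euler--Lagrange equation.
For $p=2$, Zhang, Zhou and Zou~\cite{ZZZ} proved linear stability when
$\nu=1$ or $n=3$. Sharp multi-bubble rates in all dimensions follow by
harmonic extension from the results for the half-Laplacian in
\cite{Aryan,CKW}. For $n\ge3$ and general $p$, Ma, Zhang and
Zhou~\cite{MZZ} proved that the trace bubble is nondegenerate and that
the inequality is stable. Yu and Zhou~\cite{YZ} then established
\eqref{eq:one-bubble} in the trace setting, together with a qualitative
decomposition into any number of bubbles. Our aim is to make that
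decomposition quantitative, with the best rate.

\subsection{Problem setup and main results}

For $u,\varphi\in\Dp(\Hhalf)$ put
\[
 \langle\cP(u),\varphi\rangle
 :=\int_{\Hhalf}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx
 -\int_{\bdH}|u|^{p_*-2}u\,\varphi\,dy,
 \qquad
 \Gamma(u):=\sup_{\|\nabla\varphi\|_p\le1}\langle\cP(u),\varphi\rangle.
\]
The trace bubbles are the functions
\[
 W[\lambda,\xi](x):=\lambda^{-\alpha}W\Bigl(\frac{x-\xi}\lambda\Bigr),
 \qquad W(x):=c_{\mathrm T}|x+e_n|^{-\beta},
 \qquad\lambda>0,\quad\xi\in\bdH.
\]
Here $c_{\mathrm T}^{p_*-p}=\beta^{p-1}$, so that
$\cP(W[\lambda,\xi])=0$. Set $A_0:=\|\nabla W\|_p^p$ and
\[
 d_\nu(u):=\inf\Bigl\{\Bigl\|\nabla\Bigl(u-\sum_{i=1}^\nu W_i\Bigr)\Bigr\|_p:
 W_1,\dots,W_\nu\text{ are bubbles}\Bigr\}.
\]
The interaction of $W_i=W[\lambda_i,\xi_i]$ and
$W_j=W[\lambda_j,\xi_j]$ is
\[
 Q_{ij}=Q_{ji}
 :=\biggl(\frac{\lambda_i^{1/p'}\lambda_j^{1/p}}
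 {\lambda_j+|\xi_i-\xi_j|}\biggr)^{\beta}
 \qquad\text{if }\lambda_i\le\lambda_j.
\]
It tends to zero exactly when
$\lambda_i/\lambda_j+\lambda_j/\lambda_i
+|\xi_i-\xi_j|^2/(\lambda_i\lambda_j)\to\infty$. We write
$Q(W_1,\dots,W_\nu):=\max_{i\ne j}Q_{ij}$, which is $0$ if $\nu=1$.

\begin{theorem}[Local multi-bubble stability]
\label{thm:main}
Let $n\ge2$, $1<p<n$ and $\nu\ge1$. There are $\delta,C>0$, depending
only on $n,p,\nu$, for which the following holds. If $u\in\Dp(\Hhalf)$
and the bubbles $\widetilde W_1,\dots,\widetilde W_\nu$ satisfy
\begin{equation}
 \Bigl\|\nabla\Bigl(u-\sum_{i=1}^\nu\widetilde W_i\Bigr)\Bigr\|_p
 +Q(\widetilde W_1,\dots,\widetilde W_\nu)\le\delta,
 \label{eq:closeness}
\end{equation}
then there are bubbles $W_1,\dots,W_\nu$ such that, with
$Q:=Q(W_1,\dots,W_\nu)$,
\begin{equation}
 \Bigl\|\nabla\Bigl(u-\sum_{i=1}^\nu W_i\Bigr)\Bigr\|_p^p
 \le C\bigl(Q+\Gamma(u)^{\min\{p,p'\}}\bigr)
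 \qquad\text{and}\qquad Q\le C\,\Gamma(u).
 \label{eq:main}
\end{equation}
In particular,
\begin{equation}
 d_\nu(u)\le C\,\Gamma(u)^{1/p}.
 \label{eq:rate}
\end{equation}
\end{theorem}

For $\nu=1$, \eqref{eq:main} is \eqref{eq:one-bubble}. So
Theorem~\ref{thm:main} contains the estimate of
\cite[Theorem~1.1]{YZ} and extends it to $n=2$. As soon as there are two
bubbles and $p\ne2$, the rate \eqref{eq:rate} cannot be improved.

\begin{theorem}[Optimality]
\label{thm:sharp}
Let $n\ge2$, $1<p<n$, $p\ne2$ and $\nu\ge2$. For all large $D$ there
are nonnegative functions $u_D\in\Dp(\Hhalf)$ such that
$u_D-\sum_{i=1}^\nu W[1,iDe_1]\to0$ in $\Dp(\Hhalf)$ as $D\to\infty$,
and
\[
 cD^{-\beta}\le d_\nu(u_D)^p\le C\,\Gamma(u_D)\le C'D^{-\beta},
\]
with positive constants independent of $D$. The lower bound remains
true if the bubbles in the definition of $d_\nu$ are given arbitrary
positive coefficients.
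\end{theorem}

\begin{theorem}[The whole space]
\label{thm:whole}
Theorems~\ref{thm:main} and~\ref{thm:sharp} also hold in $\Dp(\R^n)$,
with $\cP$ the residual of \eqref{eq:sobolev}, centers $\xi\in\R^n$,
and $W(x)=c_{\mathrm S}(1+|x|^{p'})^{-\alpha}$ normalized by
$\cP(W)=0$.
\end{theorem}

The compactness theorems of \cite{YZ,ACG} allow one to replace
\eqref{eq:closeness} by an energy condition.

\begin{corollary}[Global multi-bubble stability]
\label{cor:global}
Let $\Omega=\Hhalf$ and $n\ge3$, or let $\Omega=\R^n$ and $n\ge2$.
Every nonnegative $u\in\Dp(\Omega)$ with
\begin{equation}
 \Bigl(\nu-\frac12\Bigr)A_0\le\|\nabla u\|_p^p
 \le\Bigl(\nu+\frac12\Bigr)A_0
 \label{eq:window}
\end{equation}
satisfies $d_\nu(u)\le C(n,p,\nu)\,\Gamma(u)^{1/p}$. The exponent is
optimal if $\nu\ge2$ and $p\ne2$.
\end{corollary}

\begin{remark}
For $p\ne2$ the optimal exponent does not depend on the dimension, and
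linear control fails for every $\nu\ge2$. For $p=2$, \eqref{eq:rate} is
true but weaker than the known rates recalled above. Thus the optimal
exponent is discontinuous at $p=2$.
\end{remark}

The exponent $1/p$ reflects the fact that, for $p\ne2$, a sum of
fundamental solutions is not $p$-harmonic. Two unit bubbles at distance
$D$ have interaction of order $D^{-\beta}$. This is also the order of
their energy in the region between them, and in that region an
approximate solution must differ from their sum by a fixed proportion.
So the nonlinear error is as large as the interaction, and an expansion
around the sum, as in \cite{FG,DSW}, does not isolate a leading term.

We instead compare $u$ with each bubble separately, through a truncation
of the quotient $u/W_i$. Picone's identity~\cite{AH} bounds the whole
nonlinear error by one linear moment of this quotient. The dilation
mode bounds that moment by $\Gamma(u)$ and by the part of the error that
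lies in the core of $W_i$. For a suitably chosen bubble the latter is
negligible. As in \cite{FG,DSW}, the choice is made by ordering the
bubbles by scale. When $p<2$, we pass to the $L^p$ norm of the gradient
with a test function of the kind introduced by Boccardo and
Gallou\"et~\cite{BG}. No spectral gap for a sum of bubbles is needed.

Section~\ref{sec:linear} collects pointwise estimates and proves the
nondegeneracy statement that we use. Section~\ref{sec:one} treats one
bubble in the presence of others. Theorem~\ref{thm:main} and
Corollary~\ref{cor:global} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The half-space and
the whole space are handled together, which proves
Theorem~\ref{thm:whole}.

\section{Pointwise remainders and the linearized equation}
\label{sec:linear}

We work in either of the following settings:
\begin{itemize}
\item[(T)] $\Omega=\Hhalf$, $q=p_*$, and $\mathfrak m$ is surface
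measure on $\bdH$;
\item[(S)] $\Omega=\R^n$, $q=p^*$, and $\mathfrak m$ is Lebesgue measure.
\end{itemize}
Integrals without a measure are taken over $\Omega$ with respect to
$dx$, and $\|\cdot\|_q$ is the norm of $L^q(\mathfrak m)$. We write
\[
 \begin{gathered}
 A(X):=|X|^{p-2}X,\qquad\gamma:=\min\{p,p'\},\qquad\bar p:=\min\{p,2\},\\
 \langle x\rangle:=1+|x|,\qquad B_R:=\{x\in\overline\Omega:|x|<R\}.
 \end{gathered}
\]
In both settings $q>p$, $\|u\|_q\lesssim\|\nabla u\|_p$, and
\begin{equation}
 \int A(\nabla W)\cdot\nabla\varphi=\int W^{q-1}\varphi\dm
 \qquad\text{for all }\varphi\in\Dp(\Omega).
 \label{eq:EL}
\end{equation}
Moreover,
\begin{equation}
 W\simeq\langle x\rangle^{-\beta},\qquad
 |\nabla W|^p\lesssim\langle x\rangle^{-n-\beta},\qquad
 \int_{|x|>R}W^q\dm\lesssim R^{-\beta-1}\quad(R\ge1).
 \label{eq:decay}
\end{equation}
The gradient bound is two-sided, except that
$|\nabla W|\simeq|x|^{p'-1}$ on $B_1$ in (S). Hardy's inequality gives
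\begin{equation}
 \int|f/W|^p|\nabla W|^p\lesssim\|\nabla f\|_p^p.
 \label{eq:hardy}
\end{equation}

\subsection{Pointwise estimates}

For $X,Y\in\R^n$ let $\sH(X,Y):=(|X|+|Y|)^{p-2}|Y|^2$. This is
comparable to $|X|^{p-2}|Y|^2$ if $|Y|\le|X|$, and to $|Y|^p$
otherwise. It is standard that
\begin{equation}
 \begin{split}
 \sH(X,Y)&\simeq\bigl(A(X+Y)-A(X)\bigr)\cdot Y
 \simeq|A(X+Y)-A(X)|\,|Y|\\
 &\simeq|X+Y|^p-|X|^p-pA(X)\cdot Y.
 \end{split}
 \label{eq:mono}
\end{equation}
Considering the cases $|Y|\le|X|/2$ and $|Y|>|X|/2$ separately, one
obtains
\begin{align}
 |X|\,|A(X+Y)-A(X)-DA(X)Y|&\lesssim\sH(X,Y)&&(X\ne0),
 \label{eq:taylor}\\
 t|X|^{p-1}|Y|&\le\varepsilon t^2|X|^p+C_\varepsilon\sH(X,Y)
 &&(0\le t\le1).
 \label{eq:young}
\end{align}
We shall use without comment that $\sH(X+Y,Y)\simeq\sH(X,Y)$, that
\[
 \sH(X,Y+Y')\lesssim\sH(X,Y)+\sH(X,Y'),
\]
and that $|X|^p+\sH(X,Y)\simeq|X|^p+|Y|^p$. If $X,Y$ are vector fields,
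$\|X\|_p\lesssim1$ and $h=\int\sH(X,Y)$, then H\"older's inequality
gives
\begin{equation}
 \|Y\|_p\lesssim h^{1/p}\quad(p\ge2),\qquad
 \|Y\|_p\lesssim h^{1/p}+h^{1/2}\quad(p<2).
 \label{eq:holder}
\end{equation}

\begin{lemma}
\label{lem:hardy}
Let $f\in\Dp(\Omega)$ and $t:=\min\{1,|f|/W\}$. Then
\[
 \int t^2|\nabla W|^p\le2\int t|\nabla W|^{p-1}|\nabla f|
 \qquad\text{and}\qquad
 \int t^2|\nabla W|^p\lesssim\int\sH(\nabla W,\nabla f).
\]
\end{lemma}

\begin{proof}
Let $g(r)=r^2$ for $|r|\le1$ and $g(r)=2|r|-1$ otherwise. The
nonnegative function $Wg(f/W)$ has gradient
$-t^2\nabla W+g'(f/W)\nabla f$, and $|g'(f/W)|=2t$. Inserting it in
\eqref{eq:EL} gives the first inequality. The second then follows from
\eqref{eq:young}.
\end{proof}

\subsection{Nondegeneracy}

Let $\cT$ be the span of the derivatives of $W[\lambda,\xi]$ with
respect to its parameters at $(1,0)$. Every $Z\in\cT$ satisfies
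$|Z|\lesssim W$. With $\mathcal A:=DA(\nabla W)$, define
\[
 \cL(\zeta,\vartheta)
 :=\int W^2\mathcal A\nabla\zeta\cdot\nabla\vartheta
 -(q-p)\int W^q\zeta\vartheta\dm.
\]
We have $\mathcal A\nabla W=(p-1)A(\nabla W)$. Whenever
$W\zeta\vartheta$ can be used in \eqref{eq:EL}, it follows that
\[
 \cL(\zeta,\vartheta)
 =\int\mathcal A\nabla(W\zeta)\cdot\nabla(W\vartheta)
 -(q-1)\int W^q\zeta\vartheta\dm,
\]
so $\cL$ is the linearization of $\cP$ at $W$. Call
$\vartheta\in C^1(\overline\Omega)$ \emph{admissible} if
\[
 \omega_\vartheta:=|\vartheta|+W|\nabla\vartheta|/|\nabla W|
\]
is bounded. The dilation mode is
$\partial_\lambda W[\lambda,0]|_{\lambda=1}=(\beta/p+\vartheta_*)W$,
where
\[
 \vartheta_*=-\beta\frac{x_n+1}{|x+e_n|^2}\quad\text{in (T)},\qquad
 \vartheta_*=-\frac\beta{1+|x|^{p'}}\quad\text{in (S)}.
\]
Differentiating the equation of $W[\lambda,0]$ in $\lambda$ gives
$\cL(\zeta,\beta/p+\vartheta_*)=0$ for every bounded $\zeta$ with
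$W\nabla\zeta\in L^p$. For such $\zeta$ we therefore have
\begin{equation}
 \cL(\zeta,\vartheta_*)=\frac{\beta(q-p)}p\int W^q\zeta\dm,
 \qquad\text{while}\qquad
 \omega_{\vartheta_*}\lesssim\langle x\rangle^{-1}.
 \label{eq:dilation}
\end{equation}

Let $\cX$ be the space of $\zeta\in W^{1,1}_{\mathrm{loc}}(\overline\Omega)$
for which
\[
 \|\zeta\|_{\cX}^{\bar p}
 :=\int|\nabla W|^{p-\bar p}|W\nabla\zeta|^{\bar p}
 +\int|\nabla W|^p|\zeta|^{\bar p}<\infty.
\]

\begin{lemma}
\label{lem:compact}
The space $\cX$ is reflexive and embeds compactly in
$L^{\bar p}(W^q\dm)$ and in each $L^{\bar p}(B_R)$. If $\vartheta$ is
admissible, then $\cL(\cdot,\vartheta)$ is continuous on $\cX$.
\end{lemma}

\begin{proof}
On bounded sets the norm of $\cX$ controls that of $W^{1,\bar p}$,
except in (S) with $p>2$. In that case the gradient weight is comparable
to $|x|^{(p-2)/(p-1)}$ near the origin, and the H\"older and Poincar\'e
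inequalities give control of the $W^{1,2n/(n+1)}$ norm. Hence $\cX$ is
a closed subspace of a weighted $L^{\bar p}$ space, and the local
embeddings are compact. For $R\ge1$, the annulus $B_{2R}\setminus B_R$
contributes to $\|\zeta\|_{\cX}^{\bar p}$ an amount comparable to
$R^{-\beta}\|\zeta(R\,\cdot)\|^{\bar p}_{W^{1,\bar p}(B_2\setminus B_1)}$.
By \eqref{eq:decay}, and the trace inequality in (T), we get
$\int_{|x|>R}W^q|\zeta|^{\bar p}\dm\lesssim R^{-1}\|\zeta\|_{\cX}^{\bar p}$.
This proves compactness. The last assertion follows from H\"older's
inequality.
\end{proof}

For solutions of finite weighted quadratic energy, the next result is
due to \cite{FN,PV,FZ} in (S), and to \cite{MZZ} in (T) with $n\ge3$. We
need it in the space $\cX$, which is larger when $p<2$, so we give a
proof. The argument in (T) is a linearized version of the integral
identities used for classification in \cite{SZ,CFR,Zhou}.

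\begin{proposition}[Nondegeneracy]
\label{prop:nondeg}
If $\zeta\in\cX$ and $\cL(\zeta,\vartheta)=0$ for all admissible
$\vartheta$, then $W\zeta\in\cT$.
\end{proposition}

\begin{proof}
\textbf{Step 1: decay in (T).}
Translate so that $\Omega=\{x_n>1\}$ and $W=c_{\mathrm T}r^{-\beta}$,
where $r=|x|$. Put $M:=I+(p-2)x\otimes x/r^2$. Then
$\phi:=r^{-\beta}\zeta$ is a weak solution of
\begin{equation}
 \dv(r^{\beta+2-n}M\nabla\phi)=0\quad\text{in }\Omega,\qquad
 M\nabla\phi\cdot e_n+nr^{-2}\phi=0\quad\text{on }\partial\Omega.
 \label{eq:robin}
\end{equation}
The coefficients are smooth, uniformly so after a ball $B(x,r/2)$ is
rescaled to unit size. By the standard $L^{\bar p}$ theory for conormal
problems, $\phi$ is smooth up to the boundary, and
$|\phi|+r|\nabla\phi|+r^2|D^2\phi|$ at $x$ is bounded by a constant
times the $L^{\bar p}$ mean of $\phi$ over $B(x,r/2)\cap\Omega$. As
$\zeta\in\cX$, this gives $|\phi|\lesssim r^{-\beta+\beta/\bar p}$.

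For $0<\kappa<\beta$ let $b_\kappa:=r^{-\kappa}(1-\varepsilon x_n/r)$.
Since
\[
 \dv(r^{\beta+2-n}M\nabla r^{-\kappa})
 =-(p-1)\kappa(\beta-\kappa)r^{\beta-n-\kappa},
\]
we can fix $\varepsilon=\varepsilon(\kappa)\in(0,\frac12)$ so that
$\dv(r^{\beta+2-n}M\nabla b_\kappa)<0$. On $\partial\Omega$,
\[
 M\nabla b_\kappa\cdot e_n+nr^{-2}b_\kappa
 =-\varepsilon r^{-\kappa-1}+O(r^{-\kappa-2})<0
 \qquad\text{for large }r.
\]
Fix $0<\kappa_0<\beta-\beta/\bar p$ and a large $R$, and let
$b:=b_{3\beta/4}+tb_{\kappa_0}$ with $t>0$. The quotient $|\phi|/b$
tends to zero at infinity. By the two strict inequalities, a positive
maximum of it over $\{r\ge R\}$ can be attained only where $r=R$.
Letting $t\to0$ gives $|\phi|\lesssim r^{-3\beta/4}$. Hence
\begin{equation}
 |\zeta|+r|\nabla\zeta|+r^2|D^2\zeta|\lesssim r^{\beta/4}.
 \label{eq:growth}
\end{equation}

\step{Step 2: an integral identity in (T).}
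Define
\[
 Y:=r^2M\nabla\zeta+p\zeta x=r^{\beta+2}M\nabla\phi+n\zeta x,
 \qquad\pi:=p(x\cdot\nabla\zeta+\zeta),\qquad
 T_{ij}:=\partial_jY_i-\pi\delta_{ij}.
\]
Note that $x\cdot Y=r^2((p-1)x\cdot\nabla\zeta+p\zeta)$. Thus
\eqref{eq:robin} says that $\dv Y=n\pi$ in $\Omega$ and $Y_n=0$ on
$\partial\Omega$. With summation over repeated indices,
\[
 \partial_iT_{ij}=(n-1)\partial_j\pi,\qquad
 x_iT_{ij}=\partial_j(x\cdot Y)-Y_j-\pi x_j=\frac{r^2}{p'}\partial_j\pi.
\]
Since $n+\beta=(n-1)p'$, we get $\partial_i(r^{-n-\beta}T_{ij})=0$. As
$T$ is traceless, it follows that
\[
 \partial_i(r^{-n-\beta}T_{ij}Y_j)=r^{-n-\beta}\operatorname{tr}(T^2).
\]
On $\partial\Omega$ we have $T_{nj}Y_j=0$, because $Y_n$ and its
tangential derivatives vanish. By \eqref{eq:growth}, the flux through
$\{r=R\}$ is $O(R^{-\beta/2})$. Thus the integral of
$r^{-n-\beta}\operatorname{tr}(T^2)$ over $\Omega\cap\{r<R\}$ tends to
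zero as $R\to\infty$.

For $v:=r^{p'}/p'$, the matrix $D^2v=r^{p'-2}M^{-1}$ is positive
definite, and $(D^2v)Y=\nabla(r^{p'}\zeta)$. Differentiating this
identity shows that $(D^2v)T$ is symmetric. So $T$ is similar to a
symmetric matrix, and $\operatorname{tr}(T^2)\ge0$ with equality only
for $T=0$. We conclude that $T\equiv0$. Then $\pi$ is constant and
$Y=\pi(x-e_n)+Y^0$, with a constant vector $Y^0$ orthogonal to $e_n$.
These fields form a space of dimension $n$. The map $\zeta\mapsto Y$ is
injective, since $\pi=0$ and $x\cdot Y=0$ force $\zeta=0$. Hence the
solutions of \eqref{eq:robin} that satisfy \eqref{eq:growth} form a
space of dimension at most $n$. This space contains $\cT$, so it equals
$\cT$.

\step{Step 3: the setting (S).}
Let $g:=-W'(r)$, and let $f(r)$ be the coefficient of $W\zeta$ along a
spherical harmonic of degree $l$. On $(0,\infty)$,
\[
 (p-1)(r^{n-1}g^{p-2}f')'-l(l+n-2)r^{n-3}g^{p-2}f
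 +(q-1)r^{n-1}W^{q-2}f=0,
\]
and $g$ solves this equation with $l=1$. For $l\ge1$, the quotient
$h:=f/g$ therefore satisfies
\[
 (p-1)(r^{n-1}g^ph')'=\bigl(l(l+n-2)-(n-1)\bigr)r^{n-3}g^ph.
\]
Suppose that $h(r_0)>0$. If $h'(r_0)>0$, then $r^{n-1}g^ph'\ge c>0$ for
$r>r_0$. This gives $f\gtrsim r$ at infinity, which is impossible for
$\zeta\in\cX$. If $h'(r_0)<0$, then $r^{n-1}g^ph'\le-c<0$ for $r<r_0$.
This gives $f\gtrsim r^{1-n}$ near $0$, which contradicts
$\zeta\in W^{1,1}(B_1)\subset L^{n/(n-1)}(B_1)$. The same applies to
$-h$. So $h$ is constant, and $h=0$ if $l\ge2$.

For $l=0$ let $k:=f/W$, $k_*:=\beta/p+\vartheta_*$ and
$a:=r^{n-1}W^2g^{p-2}$. Radial test functions that are constant near the
origin give
\[
 (p-1)a(r)k'(r)=-(q-p)\int_0^rW^qk\,t^{n-1}\,dt\longrightarrow0
 \qquad\text{as }r\to0.
\]
Also $a|k_*'|\lesssim r^n$, and $\liminf_{r\to0}r^n|k|=0$ by
integrability. Hence the constant Wronskian $a(k'k_*-kk_*')$ vanishes,
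and $k$ is a multiple of $k_*$.
\end{proof}

\section{One bubble in the presence of others}
\label{sec:one}

From now on we work along sequences, omit the index, and pass to
subsequences freely. The symbols $\lesssim$, $O$ and $o$ refer to the
sequence under consideration.

In this section $u$ runs through a bounded sequence of nonnegative
functions in $\Dp(\Omega)$ with $\Gamma:=\Gamma(u)\to0$. It may contain
bubbles other than $W$. Set
\[
 s:=\frac uW,\qquad
 z:=\max\Bigl\{-\frac12,\min\Bigl\{s-1,\frac12\Bigr\}\Bigr\},\qquad
 w:=Wz,\qquad\fe:=\sH(\nabla W,W\nabla z),
\]
and
\[
 E:=\int\sH(\nabla W,\nabla w),\qquad
 \cB:=\int W^qz^2\dm,\qquad
 \cS:=\int_{\{s\le1/2\}}\bigl(|\nabla W|^p+|\nabla u|^p\bigr).
\]
We assume that
\begin{equation}
 \|\nabla w\|_p\to0,\qquad
 \Bigl|\int W^{q-1}Zz\dm\Bigr|\lesssim\cB\quad\text{for each }Z\in\cT.
 \label{eq:standing}
\end{equation}
In particular $E\to0$. Lemma~\ref{lem:hardy} gives
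$\int z^2|\nabla W|^p\lesssim E$. Testing \eqref{eq:EL} with $Wz^2$
gives
\[
 \cB-\int z^2|\nabla W|^p=2\int zA(\nabla W)\cdot W\nabla z.
\]
Together with \eqref{eq:young} and $\nabla w=z\nabla W+W\nabla z$, these
two facts yield
\begin{equation}
 \int z^2|\nabla W|^p+\int\fe+\cB\lesssim E\lesssim\int\fe+\cB.
 \label{eq:basic}
\end{equation}

\begin{proposition}
\label{prop:one}
Under \eqref{eq:standing}, the following hold along a subsequence.
\begin{enumerate}
\item[(i)] If $p<2$, then $\|\nabla w\|_p^p\lesssim E+\Gamma^p$.
\item[(ii)] For each fixed $R$, we have
$\cB+\cS+\int_{B_R}z^2\le o(E)+O(\Gamma^\gamma)$.
\item[(iii)] There is a fixed $R_0\ge1$ such that
$E\lesssim\Gamma+\int_{B_{R_0}}\fe$.
\end{enumerate}
\end{proposition}

The proof rests on an exact identity. On $\{|s-1|<\frac12\}$ we have
$\nabla u=s\nabla W+W\nabla z$. On this set define
\[
 F:=A(\nabla u)-A(s\nabla W),\qquad
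 \sR:=F-s^{p-2}\mathcal A\,W\nabla z.
\]
By \eqref{eq:mono} and \eqref{eq:taylor},
\begin{equation}
 F\cdot W\nabla z\simeq\fe,\qquad|\sR|\,|\nabla W|\lesssim\fe.
 \label{eq:FR}
\end{equation}
Fix a smooth $0\le\chi\le1$ that is supported in $(\frac12,\frac32)$
and equals $1$ on $[\frac34,\frac54]$, and put
\[
 y:=\int_1^s\chi(t)t^{p-2}\,dt.
\]
Then $|y-z|\lesssim z^2$ and $|\nabla y|\lesssim|\nabla z|$.

\begin{lemma}
\label{lem:identity}
Let $\vartheta$ be admissible, let $g$ be Lipschitz with support in
$(\frac12,\frac32)$, and let $\theta:=\vartheta g(s)$. Then
\begin{equation}
 \langle\cP(u),W\theta\rangle
 =\int F\cdot W\nabla\theta+\int\theta\,\sR\cdot\nabla W
 -\int W^q(s^{q-1}-s^{p-1})\theta\dm.
 \label{eq:identity}
\end{equation}
Consequently,
\begin{equation}
 \bigl|\langle\cP(u),W\vartheta\chi(s)\rangle-\cL(y,\vartheta)\bigr|
 \lesssim\int\omega_\vartheta\,\fe+\cB,
 \qquad
 |\cL(y,\vartheta)|\lesssim\Gamma+\int\omega_\vartheta\,\fe+\cB.
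 \label{eq:linearized}
\end{equation}
\end{lemma}

\begin{proof}
Write $A(\nabla u)=F+s^{p-1}A(\nabla W)$. Using \eqref{eq:EL} with
$s^{p-1}W\theta$, we find
\[
 \int s^{p-1}A(\nabla W)\cdot\nabla(W\theta)
 =\int W^qs^{p-1}\theta\dm
 -(p-1)\int\theta s^{p-2}A(\nabla W)\cdot W\nabla z.
\]
Since $\mathcal A\nabla W=(p-1)A(\nabla W)$, the last term combines with
$\int\theta F\cdot\nabla W$ to give $\int\theta\,\sR\cdot\nabla W$. This
proves \eqref{eq:identity}. For $g=\chi$ we have
\[
 F\cdot W\nabla\theta
 =W^2\mathcal A\nabla y\cdot\nabla\vartheta
 +\chi(s)\sR\cdot W\nabla\vartheta
 +\vartheta\chi'(s)F\cdot W\nabla z
\]
and $(s^{q-1}-s^{p-1})\chi(s)=(q-p)y+O(z^2)$. Now \eqref{eq:linearized}
follows from \eqref{eq:FR} and the boundedness of $W\vartheta\chi(s)$ in
$\Dp(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
\textbf{Step 1: weak limits.}
We claim that, for positive numbers $\tau$,
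\begin{equation}
 \|z\|_{\cX}\lesssim\tau\quad\text{and}\quad E+\Gamma=o(\tau)
 \qquad\Longrightarrow\qquad z/\tau\rightharpoonup0\ \text{ in }\cX.
 \label{eq:weak}
\end{equation}
Indeed, let $\zeta$ be a weak limit of $z/\tau$. The sequence $y/\tau$
is bounded in $\cX$, and it has the same limit because
$\int|y-z||\nabla W|^p\lesssim E=o(\tau)$. By \eqref{eq:linearized} and
\eqref{eq:basic}, $\cL(\zeta,\vartheta)=0$ for all admissible
$\vartheta$. So $W\zeta\in\cT$ by Proposition~\ref{prop:nondeg}. On the
other hand, \eqref{eq:standing} gives $\int W^{q-1}Z\zeta\dm=0$ for all
$Z\in\cT$. Hence $W\zeta$ vanishes $\mathfrak m$-a.e., and since it
belongs to $\cT$, $\zeta=0$.

\step{Step 2: proof of (i).}
Let $p<2$ and $\tau:=\|z\|_{\cX}$. By \eqref{eq:hardy},
$\tau\simeq\|\nabla w\|_p\to0$. If (i) fails, then
$E+\Gamma^p=o(\tau^p)$ along a subsequence. By \eqref{eq:weak} and
Lemma~\ref{lem:compact},
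\begin{equation}
 \int W^q|z|^p\dm=o(\tau^p).
 \label{eq:lower-order}
\end{equation}
Apply \eqref{eq:identity} with $\vartheta=1$ and
$g(s)=\chi(s)(|z|+\tau)^{p-2}z$. Where $|z|\le\frac14$ we have
$g'\ge(p-1)(|z|+\tau)^{p-2}$, and elsewhere $|g'|\lesssim1$. Moreover
$|g|\le|z|^{p-1}$ and $\|\nabla(Wg(s))\|_p\lesssim\tau^{p-1}$. Using
\eqref{eq:FR}, we obtain
\[
 I:=\int(|z|+\tau)^{p-2}\fe
 \lesssim E+\int W^q|z|^p\dm+\Gamma\tau^{p-1}=o(\tau^p).
\]
On $\{|W\nabla z|>|\nabla W|\}$ we have $|W\nabla z|^p\lesssim\fe$.
H\"older's inequality on the complement therefore gives
\[
 \int|W\nabla z|^p
 \lesssim E+I^{p/2}\Bigl(\int(|z|+\tau)^p|\nabla W|^p\Bigr)^{1-p/2}
 =o(\tau^p).
\]
Finally, test \eqref{eq:EL} with $W|z|^p$ and use
\eqref{eq:lower-order}:
\[
 \int|z|^p|\nabla W|^p
 \le\int W^q|z|^p\dm+p\int|z\nabla W|^{p-1}|W\nabla z|=o(\tau^p).
\]
Thus $\tau^p=o(\tau^p)$, a contradiction.

\step{Step 3: proof of (ii).}
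Let $p<2$. Since $|z|\le1$, the H\"older and Sobolev inequalities and
(i) give
\[
 \cB+\int_{B_R}z^2
 \lesssim\|w\|_q^{\min\{q,2\}}+\|w\|_{L^{p^*}(\Omega)}^{\min\{p^*,2\}}
 =o(E+\Gamma^p),
\]
because both exponents exceed $p$. Now let $p\ge2$, so that
$\|z\|_{\cX}^2\lesssim E$. Along a subsequence, either
$E\lesssim\Gamma^2$ or $\Gamma^2=o(E)$. In the first case
$\cB+\int_{B_R}z^2\lesssim\Gamma^2\le\Gamma^\gamma$. In the second,
\eqref{eq:weak} with $\tau=E^{1/2}$ and Lemma~\ref{lem:compact} give
$\cB+\int_{B_R}z^2=o(E)$.

To bound $\cS$, let $f:=(\frac34W-u)_+$ and
$h:=\int\sH(\nabla W,\nabla f)$. Test $\cP(u)$ and \eqref{eq:EL} with
$f$. Since $u\ge0$ and $f\lesssim Wz^2$, we get
\[
 h\lesssim\int\bigl(A(\tfrac34\nabla W)-A(\nabla u)\bigr)\cdot\nabla f
 \lesssim\cB+\Gamma\|\nabla f\|_p.
\]
By \eqref{eq:holder} and Young's inequality,
$h\lesssim\cB+\Gamma^\gamma$. On $\{s\le\frac12\}$ we have $f\ge W/4$
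and $\nabla u=\frac34\nabla W-\nabla f$. So Lemma~\ref{lem:hardy} gives
$\cS\lesssim h$, which proves (ii).

\step{Step 4: proof of (iii).}
The function $\varphi:=W\max\{s,\frac12\}^{1-p}$ is bounded in
$\Dp(\Omega)$. On $\{s>\frac12\}$ put
$X:=\nabla u/s=\nabla W+W\nabla s/s$. There Picone's identity reads
\[
 |\nabla W|^p-A(\nabla u)\cdot\nabla\varphi
 =|\nabla W|^p-|X|^p-pA(X)\cdot(\nabla W-X)\gtrsim\fe.
\]
The integral of the left side over $\{s\le\frac12\}$ is $O(\cS)$. Its
integral over $\Omega$ equals
\[
 \int W^q\bigl(1-s^{q-1}\max\{s,\tfrac12\}^{1-p}\bigr)\dm
 -\langle\cP(u),\varphi\rangle.
\]
The expression in parentheses is at most $-(q-p)y+Cz^2$ for all
$s\ge0$. Therefore
\[
 \int\fe\lesssim\Bigl|\int W^qy\dm\Bigr|+\cB+\cS+\Gamma.
\]
By \eqref{eq:dilation} and \eqref{eq:linearized} with
$\vartheta=\vartheta_*$,
\[
 \Bigl|\int W^qy\dm\Bigr|
 \lesssim\Gamma+\cB+\int\langle x\rangle^{-1}\fe.
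\]
Combining these estimates with \eqref{eq:basic} and (ii), we obtain
\[
 E\lesssim\Gamma+o(E)+R_0^{-1}E+\int_{B_{R_0}}\fe,
\]
with a constant independent of $R_0$. Choosing $R_0$ large proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and the energy-window consequence}
\label{sec:main}

\subsection{Interaction estimates}

\begin{lemma}
\label{lem:interaction}
Let $\lambda_i\le\lambda_j$. Then
\begin{equation}
 \int_{\{W_i\le3W_j\}}|\nabla W_i|^p
 +\int_{\{W_j\le3W_i\}}|\nabla W_j|^p\lesssim Q_{ij}.
 \label{eq:upper-int}
\end{equation}
If $Q_{ij}$ is small enough, then also
\begin{equation}
 \int_{\{8W_i\le W_j\}}|\nabla W_i|^p\gtrsim Q_{ij}.
 \label{eq:lower-int}
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 a:=\lambda_i+|x-\xi_i|,\quad b:=\lambda_j+|x-\xi_j|,\quad
 d:=\lambda_j+|\xi_i-\xi_j|,\quad r:=(\lambda_i/\lambda_j)^{1/p}d.
\]
Then $\lambda_i\le r\le d\le a+b$ and $b\le a+d$. Moreover,
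\[
 Q_{ij}=\Bigl(\frac{\lambda_i}r\Bigr)^\beta
 =\Bigl(\frac{\lambda_j}d\Bigr)^\beta\Bigl(\frac rd\Bigr)^{n-p},
 \qquad
 \frac{W_i}{W_j}\simeq\Bigl(\frac{rb}{da}\Bigr)^\beta,
\]
while $|\nabla W_i|^p\lesssim\lambda_i^\beta a^{-n-\beta}$ and
$|\nabla W_j|^p\lesssim\lambda_j^\beta b^{-n-\beta}$.

If $W_i\le3W_j$, then $rd\le ra+rb\lesssim da$, so $a\gtrsim r$. This
bounds the first integral in \eqref{eq:upper-int} by
$C(\lambda_i/r)^\beta$. If $W_j\le3W_i$, then $da\le Crb$, so
$b\gtrsim d$. When $2Cr\le d$, we also get $a\le2Cr$ from $b\le a+d$,
so the set has volume $O(r^n)$. When $2Cr>d$, we have $r\simeq d$. In
both cases the second integral is at most
$C(\lambda_j/d)^\beta(r/d)^n\le CQ_{ij}$.

For \eqref{eq:lower-int}, fix $K\ge4$ so large that $rb/(da)\le2/K$
implies $8W_i\le W_j$. If $3Kr\le d$, this condition holds on
$\{Kr<|x-\xi_i|<2Kr\}$. If $3Kr>d$, then $\lambda_i\simeq\lambda_j$,
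and $\lambda_j\le d/(2K)$ when $Q_{ij}$ is small. The condition then
holds on $\{|x-\xi_j|<d/(2K)\}$. In each case the set has volume
comparable to $r^n$, and
$|\nabla W_i|^p\simeq\lambda_i^\beta r^{-n-\beta}$ on it.
\end{proof}

It is convenient to replace the sum of the bubbles by their maximum. For
$I\subset\{1,\dots,\nu\}$, let $\sigma_I:=\max_{i\in I}W_i$, and let
$Q_I$ be the largest interaction within $I$. Then
\begin{equation}
 \Bigl\|\nabla\Bigl(\sigma_I-\sum_{i\in I}W_i\Bigr)\Bigr\|_p^p\lesssim Q_I,
 \qquad\Gamma(\sigma_I)\lesssim Q_I^{1/p'}.
 \label{eq:max}
\end{equation}
To see this, partition $\overline\Omega$ into Borel sets $\Omega_i$,
$i\in I$, with $\sigma_I=W_i$ on $\Omega_i$. By \eqref{eq:upper-int},
$\int_{\Omega_i^c}|\nabla W_i|^p\lesssim Q_I$, which gives the first
bound. By \eqref{eq:upper-int} again,
$\|\min\{W_i,W_j\}\|_q^p\lesssim Q_{ij}$, so
$\int_{\Omega_i^c}W_i^q\dm\lesssim Q_I^{q/p}$. The second bound now
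follows from
\[
 \langle\cP(\sigma_I),\varphi\rangle
 =\sum_{i\in I}\Bigl(\int_{\Omega_i^c}W_i^{q-1}\varphi\dm
 -\int_{\Omega_i^c}A(\nabla W_i)\cdot\nabla\varphi\Bigr).
\]
Below, $\sigma$ and $\Omega_i$ refer to $I=\{1,\dots,\nu\}$.

By the \emph{frame} of a bubble we mean the translation and critical
dilation that turn it into $W$. All the norms and interactions above are
invariant under these maps. Suppose that $Q_{il}\to0$. In the frame of
$W_i$, along a subsequence, $W_l\to0$ locally uniformly away from at
most one point. There is no exceptional point if
$\lambda_l\ge\lambda_i$.

\subsection{The distance in terms of the interaction}

Consider a sequence with
\begin{equation}
 \Bigl\|\nabla\Bigl(u-\sum_{i=1}^\nu\widetilde W_i\Bigr)\Bigr\|_p
 +Q(\widetilde W_1,\dots,\widetilde W_\nu)\longrightarrow0.
 \label{eq:sequence}
\end{equation}
The map $\cP$ is uniformly continuous on bounded sets, so
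\eqref{eq:max} gives $\Gamma=\Gamma(u)\to0$. Given bubbles $W_i$, we
write $s_i,z_i,w_i,y_i,\fe_i,E_i,\cB_i,\cS_i$ for the quantities of
Section~\ref{sec:one} formed with $W_i$. We also put
\[
 \rho:=u-\sigma,\qquad H:=\int\sH(\nabla\sigma,\nabla\rho),\qquad
 \cD:=\sum_iE_i+H+\|\nabla\rho\|_p^p.
\]

\begin{proposition}
\label{prop:distance}
Assume \eqref{eq:sequence} and $u\ge0$. Along a subsequence, there are
bubbles $W_i$ such that, for each $i$, the parameters of $W_i$ tend to
$(1,0)$ in the frame of $\widetilde W_i$, \eqref{eq:standing} holds in
the frame of $W_i$, and
\[
 \cD\lesssim Q+\Gamma^\gamma,\qquad Q:=Q(W_1,\dots,W_\nu).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: modulation.}
As in \cite[Lemma~4.1]{FZ}, we obtain orthogonality by minimizing an
auxiliary functional. Fix a smooth $\Theta\ge0$ that vanishes only at
$1$, equals $(s-1)^2$ near $1$, and is constant for $s\ge2$. In the
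frame of $\widetilde W_i$ we may assume that $u\to W$ a.e., both for
$dx$ and for $\mathfrak m$. The functions
\[
 (\lambda,\xi)\longmapsto
 \int W[\lambda,\xi]^q\,\Theta\bigl(u/W[\lambda,\xi]\bigr)\dm
\]
are bounded in $C^1$ on a compact neighborhood of $(1,0)$. They converge
there to a nonnegative function that vanishes only at $(1,0)$. Their
minimum points therefore tend to $(1,0)$, and we let $W_i$ be the
corresponding bubble. In the frame of $W_i$, criticality says that
\[
 \int W^{q-1}Z\bigl(q\Theta(s_i)-s_i\Theta'(s_i)\bigr)\dm=0
 \qquad\text{for all }Z\in\cT.
\]
Since $q\Theta(s_i)-s_i\Theta'(s_i)=-2z_i+O(z_i^2)$, this gives the
second condition in \eqref{eq:standing}.

Clearly $Q\to0$ and $u-\sum_lW_l\to0$ in $\Dp(\Omega)$. By dominated
convergence, $\int_{\{|s_l-1|\ge1/2\}}|\nabla W_l|^p\to0$ for every $l$.
Moreover,
\begin{equation}
 \{s_i<\tfrac32\}\subset\{W_l\le3W_i\}\cup\{s_l<\tfrac12\}
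 \qquad\text{for }l\ne i.
 \label{eq:inclusion}
\end{equation}
Now $\nabla w_i=\nabla(u-W_i)$ on $\{|s_i-1|<\frac12\}$, and
$\nabla w_i=\pm\frac12\nabla W_i$ elsewhere. With \eqref{eq:upper-int}
we conclude that $\|\nabla w_i\|_p\to0$. Thus \eqref{eq:standing} holds
and $\cD\to0$.

\step{Step 2: the energies $E_i$.}
Let $i\in I$ and let $K\subset\bigcup_{l\in I}\Omega_l$ be measurable.
We claim that
\begin{equation}
 \int_K\sH(\nabla W_i,\nabla w_i)
 \lesssim\int_K\sH(\nabla\sigma,\nabla\rho)
 +\int_{K\cap\Omega_i}z_i^2|\nabla W_i|^p+Q_I+\sum_l\cS_l.
 \label{eq:compare}
\end{equation}
On $\Omega_i$ this follows from the formula for $\nabla w_i$. On
$\Omega_l$ with $l\ne i$, the integrand on the left is at most a
constant times
\[
 |\nabla W_i|^p+\mathbf 1_{\{s_i<3/2\}}|\nabla W_l|^p
 +\sH(\nabla\sigma,\nabla\rho).
\]
So \eqref{eq:compare} follows from \eqref{eq:upper-int} and
\eqref{eq:inclusion}.

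Next apply the first inequality of Lemma~\ref{lem:hardy} to $W_i$ and
$f=\rho$, noting that $t\ge|z_i|$ on $\Omega_i$. Estimate its right side
by \eqref{eq:young} on $\Omega_i$ and by H\"older's inequality on
$\Omega_i^c$. This gives
$\int_{\Omega_i}z_i^2|\nabla W_i|^p\lesssim H+Q^{1/p'}\|\nabla\rho\|_p$.
Taking $K=\Omega$ in \eqref{eq:compare}, we get
\begin{equation}
 E_i\lesssim H+Q^{1/p'}\|\nabla\rho\|_p+Q+\sum_l\cS_l.
 \label{eq:Ei}
\end{equation}

\step{Step 3: conclusion.}
If $p\ge2$, then $\|\nabla\rho\|_p^p\lesssim H$. If $p<2$, we use that
on $\Omega_i$
\[
 |\nabla\rho|^p\lesssim|\nabla w_i|^p+\sH(\nabla\sigma,\nabla\rho)
 +z_i^2|\nabla W_i|^p,
\]
together with Proposition~\ref{prop:one}(i). In both cases
\begin{equation}
 \|\nabla\rho\|_p^p\lesssim H+\sum_iE_i+\Gamma^\gamma.
 \label{eq:rho}
\end{equation}
On $\Omega_i$ we have
$0\le(u^{q-1}-\sigma^{q-1})\rho\lesssim W_i^qz_i^2+|\rho|^q$. Hence
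\begin{equation}
 \int(u^{q-1}-\sigma^{q-1})\rho\dm\lesssim\sum_i\cB_i+\|\nabla\rho\|_p^q.
 \label{eq:source}
\end{equation}
Testing $\cP(u)-\cP(\sigma)$ with $\rho$ and using \eqref{eq:max}, we
obtain
\[
 H\lesssim\sum_i\cB_i+\|\nabla\rho\|_p^q
 +(\Gamma+Q^{1/p'})\|\nabla\rho\|_p.
\]
Combine this with \eqref{eq:Ei}, \eqref{eq:rho} and
Proposition~\ref{prop:one}(ii). Since $q>p$, the result is
\[
 \cD\lesssim o(\cD)+Q+\Gamma^\gamma+(\Gamma+Q^{1/p'})\cD^{1/p}.
\]
Young's inequality completes the proof, because $\gamma\le p'$.
\end{proof}

\subsection{The interaction in terms of the residual}

\begin{proposition}
\label{prop:Q}
The bubbles of Proposition~\ref{prop:distance} satisfy
$Q\lesssim\Gamma$.
\end{proposition}

\begin{proof}
Otherwise $\nu\ge2$ and $\Gamma=o(Q)$ along a subsequence. By
Propositions~\ref{prop:distance} and~\ref{prop:one}(ii),
\begin{equation}
 \cD\lesssim Q,\qquad\cB_l+\cS_l=o(Q)\quad\text{for every }l.
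 \label{eq:small}
\end{equation}
We may assume that $\lambda_1\le\dots\le\lambda_\nu$ and that all the
ratios $Q_{lj}/Q$ converge. Let $i$ be the smallest index for which
$\lim Q_{ij}/Q>0$ for some $j$. Then $j>i$, and $Q_I=o(Q)$ for
$I:=\{1,\dots,i\}$.

Work in the frame of $W_i$. Fix $R\ge R_0$ so that the annulus
$\{R\le|x|\le2R\}$ avoids the exceptional points of the other bubbles.
Eventually $B_{2R}\subset\bigcup_{l\in I}\Omega_l$, so
$\sigma=\sigma_I$ on $B_{2R}$, and $\sigma=W$ on the annulus. Take a
cutoff $\eta$ with $\mathbf 1_{B_R}\le\eta\le\mathbf 1_{B_{2R}}$. Then
\begin{align*}
 \int\eta\bigl(A(\nabla u)-A(\nabla\sigma)\bigr)\cdot\nabla\rho
 &=\langle\cP(u)-\cP(\sigma_I),\eta\rho\rangle
 +\int\eta(u^{q-1}-\sigma^{q-1})\rho\dm\\
 &\quad-\int\rho\bigl(A(\nabla u)-A(\nabla W)\bigr)\cdot\nabla\eta.
\end{align*}
By \eqref{eq:max} and \eqref{eq:small}, the first term on the right is
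$O\bigl((\Gamma+Q_I^{1/p'})Q^{1/p}\bigr)=o(Q)$. The second is $o(Q)$ by
\eqref{eq:source}. On the annulus $W\simeq|\nabla W|\simeq1$.
Distinguishing whether $|\rho|\le\varepsilon|\nabla\rho|$ or not, we
bound the last integrand by a constant times
\begin{align*}
 (1+|\nabla\rho|)^{p-2}|\nabla\rho|\,|\rho|
 &\lesssim\varepsilon\sH(\nabla\sigma,\nabla\rho)
 +C_\varepsilon(1+|\rho|)^{p-2}\rho^2\\
 &\lesssim\varepsilon\sH(\nabla\sigma,\nabla\rho)
 +C_\varepsilon\bigl(z_i^2+|\rho|^{p^*}\bigr).
\end{align*}
By Proposition~\ref{prop:one}(ii) and the Sobolev inequality, the
integral is at most $C\varepsilon Q+o(Q)$. As $\varepsilon$ is
arbitrary, $\int_{B_R}\sH(\nabla\sigma,\nabla\rho)=o(Q)$.

Now \eqref{eq:compare} with $K=B_R$ gives
$\int_{B_R}\sH(\nabla W,\nabla w_i)=o(Q)$. Since $\int_{B_R}z_i^2=o(Q)$,
also $\int_{B_R}\fe_i=o(Q)$. Proposition~\ref{prop:one}(iii) therefore
yields
\[
 E_i=o(Q).
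\]
On the other hand, $f:=(\frac12W_j-u)_+$ satisfies
$\|\nabla f\|_p^p\lesssim\cS_j$. At each point of $\{8W_i\le W_j\}$,
either $z_i=\frac12$, or $u<\frac32W_i$ and then $f\ge W_i$. By
\eqref{eq:lower-int}, \eqref{eq:basic} and \eqref{eq:hardy},
\[
 Q\lesssim Q_{ij}
 \lesssim\int z_i^2|\nabla W_i|^p+\int|f/W_i|^p|\nabla W_i|^p
 \lesssim E_i+\cS_j=o(Q).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, in (T) and (S)]
Suppose that, for every $k$, some $u=u_k$ satisfies
\eqref{eq:closeness} with $\delta=1/k$, while no bubbles satisfy
\eqref{eq:main} with $C=k$. Then \eqref{eq:sequence} holds, and in
particular $\|u_-\|_q\to0$. Testing $\cP(u)$ with $u_-$ gives
\[
 \|\nabla u_-\|_p^p\le\|u_-\|_q^q+\Gamma(u)\|\nabla u_-\|_p,
\]
so $\|\nabla u_-\|_p^{p-1}\lesssim\Gamma(u)$. Since
$\cP(u_+)=\cP(u)+\cP(u_-)$, we get $\Gamma(u_+)\lesssim\Gamma(u)$. Also
$\|\nabla(u-u_+)\|_p^p\lesssim\Gamma(u)^\gamma$. Apply
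Propositions~\ref{prop:distance} and~\ref{prop:Q} to $u_+$, and use
\eqref{eq:max}. Along a subsequence we obtain \eqref{eq:main} with a
constant independent of $k$, a contradiction. Finally, \eqref{eq:rate}
follows because $\Gamma(u)$ is bounded under \eqref{eq:closeness}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We use the following compactness statement: a sequence of nonnegative
functions with \eqref{eq:window} and $\Gamma\to0$ has a subsequence that
satisfies \eqref{eq:sequence} for suitable bubbles. This is
\cite[Theorem~1.2]{YZ} in (T) with $n\ge3$, and
\cite[Theorem~1.2]{ACG} in (S). Hence there is $\Gamma_0>0$ such that
\eqref{eq:closeness} holds whenever $\Gamma(u)\le\Gamma_0$, and then
Theorem~\ref{thm:main} applies. For $\Gamma(u)>\Gamma_0$ the estimate is
trivial, since $d_\nu(u)$ is bounded under \eqref{eq:window}. Optimality
follows from Theorem~\ref{thm:sharp}, since $u_D$ satisfies
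\eqref{eq:window} for large $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

We continue to treat (T) and (S) together. Fix $\nu\ge2$ and put
$\bar\xi_i:=iDe_1$ and $\Sigma:=\sum_iW(\cdot-\bar\xi_i)$. We obtain
$u_D$ by minimizing a penalized energy near $\Sigma$.

\subsection{A penalized problem}

Let $J(u):=\frac1p\|\nabla u\|_p^p-\frac1q\|u\|_q^q$ and $N:=\dim\cT$.
The functions $W^{q-1}Z$, $Z\in\cT$, form an $N$-dimensional subspace of
$L^1(\mathfrak m)$. So we can fix
$\theta_1,\dots,\theta_N\in C_c^\infty(\overline\Omega)$ such that the
map with components
\[
 \Phi_j(\lambda,\xi):=\int\theta_jW[\lambda,\xi]^q\dm
 =\int\theta_j(\xi+\lambda x)W^q\dm
\]
has an invertible differential at $(1,0)$. Put $a_j:=\Phi_j(1,0)$ for
$j\ge1$, and let $a_0:=A_0$ and $\theta_0:=\mathbf 1_{B_{D/2}}$. Define
\[
 \ell_{ij}(u):=\int\theta_j(x-\bar\xi_i)|u|^q\dm-a_j,\qquad
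 \cF_D(u):=J(u)+\Lambda\sum_{i=1}^\nu\sum_{j=0}^N\ell_{ij}(u)^2.
\]
Let $\cF_\infty$ be the corresponding functional for a single bubble at
the origin, with $\theta_0\equiv1$.

The sharp inequality \cite{Aubin,Talenti,Nazaret,MN} reads
$\|\nabla v\|_p^p\ge A_0^{1-p/q}\|v\|_q^p$. Fix $\Lambda\ge1/A_0$ so
large that
\[
 \frac1pA_0^{1-p/q}t^{p/q}-\frac tq+\frac\Lambda2(t-A_0)^2\ge J(W)
 \qquad\text{for }|t-A_0|\le A_0/2.
\]
Then, for small $\delta_0>0$,
\begin{equation}
 \cF_\infty(v)>J(W)\qquad\text{if }0<\|\nabla(v-W)\|_p\le\delta_0.
 \label{eq:strict}
\end{equation}
Indeed, the weak inequality is clear. If equality holds, then $v$ is an
extremal with $\|v\|_q^q=A_0$, so $\cP(v)=0$. By Theorem~\ref{thm:main}
with $\nu=1$, $v$ is a bubble. Its parameters are close to $(1,0)$ and
give the same value of $\Phi$, so $v=W$.

\begin{lemma}
\label{lem:minimizer}
If $\delta_0$ is small, then $\cF_D$ has a minimizer $u_D$ on
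$\{\|\nabla(u-\Sigma)\|_p\le\delta_0\}$. Moreover,
$\|\nabla(u_D-\Sigma)\|_p\to0$ as $D\to\infty$.
\end{lemma}

\begin{proof}
Consider a sequence $u$ in these balls, where either $D$ is fixed or
$D\to\infty$. In the first case let $v$ be the weak limit of $u$. In the
second let $v:=\sum_iv^i(\cdot-\bar\xi_i)$, where $v^i$ is the weak
limit of $u(\cdot+\bar\xi_i)$; then $\|\nabla(v^i-W)\|_p\le\delta_0$. In
both cases put $f:=u-v$. Each $f(\cdot+\bar\xi_i)$ tends to zero weakly,
and a.e.\ for $dx$ and for $\mathfrak m$. Also
$h:=\int\sH(\nabla v,\nabla f)\lesssim\delta_0^{\bar p}$. By
\eqref{eq:mono} and the Br\'ezis--Lieb argument,
\[
 \|\nabla u\|_p^p\ge\|\nabla v\|_p^p+ch+o(1),\qquad
 \int\bigl||u|^q-|v|^q-|f|^q\bigr|\dm\to0.
\]
Dominated convergence gives $\|\min\{|f|,\Sigma\}\|_q\to0$ and
\[
 \|\nabla(|f|-\Sigma)_+\|_p^p
 \lesssim h+\int_{\{|f|>\Sigma\}}\bigl(|\nabla v|^p+|\nabla\Sigma|^p\bigr)
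 =h+o(1).
\]
Hence $\|f\|_q^q\le Ch^{q/p}+o(1)$. Since $q>p$, for small $\delta_0$ we
conclude that
\[
 \cF_D(u)\ge\cF_D(v)+c'h+o(1).
\]
For fixed $D$, this inequality applied to a minimizing sequence gives a
minimizer. Now apply it to $u=u_D$ with $D\to\infty$. Then
$\cF_D(v)\to\sum_i\cF_\infty(v^i)$, while
$\cF_D(u_D)\le\cF_D(\Sigma)\to\nu J(W)$. By \eqref{eq:strict}, every
$v^i$ equals $W$ and $h\to0$. The conclusion follows from
\eqref{eq:holder}.
\end{proof}

For large $D$, the minimizer $u=u_D$ is interior. Thus
\begin{equation}
 \langle\cP(u),\varphi\rangle
 =-q\sum_{i,j}c_{ij}\int\theta_j(x-\bar\xi_i)|u|^{q-2}u\,\varphi\dm,
 \qquad c_{ij}:=2\Lambda\ell_{ij}(u)\to0.
 \label{eq:multipliers}
\end{equation}
Testing with $u_-$ gives $\|\nabla u_-\|_p^p\le2\|u_-\|_q^q$. Since
$\|u_-\|_q\to0$, it follows that $u\ge0$ for large $D$.

\subsection{The residual of the minimizer}

\begin{lemma}
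\label{lem:residual}
For large $D$ we have $\Gamma(u_D)\lesssim D^{-\beta}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound along a subsequence of an arbitrary
sequence $D\to\infty$. Proposition~\ref{prop:distance} gives bubbles
$W_i=W[1+o(1),\bar\xi_i+o(1)]$ with
\[
 \cD\lesssim G:=D^{-\beta}+\Gamma^\gamma.
\]
Let $|c|:=\max_{i,j}|c_{ij}|$, so that $\Gamma\lesssim|c|$ by
\eqref{eq:multipliers}. We show that $|c|\lesssim G$. This proves the
lemma, because $\gamma>1$ and $\Gamma\to0$.

Fix $i$ and translate $\bar\xi_i$ to the origin. Let $\eta$ be a smooth
cutoff with $\mathbf 1_{B_{D/4}}\le\eta\le\mathbf 1_{B_{D/3}}$ and
$|\nabla\eta|\lesssim1/D$. For $|a|+|b|\le1$, with $b$ tangential in
(T), set
\[
 u_t(x):=\bigl(1+t\alpha a\eta(x)\bigr)\,u\bigl(x+t\eta(x)(ax+b)\bigr).
\]
For small $|t|$ this function lies in the ball of
Lemma~\ref{lem:minimizer}. A change of variables shows that
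$\cF_D(u_t)$ is differentiable in $t$, so its derivative at $t=0$
vanishes. By translation and dilation invariance, only the annulus
$K:=B_{D/3}\setminus B_{D/4}$ contributes to the derivatives of $J(u_t)$
and $\ell_{i0}(u_t)$. They are therefore bounded by a constant times
\[
 \int_K\bigl(|\nabla u|^p+D^{-p}u^p\bigr)+\int_Ku^q\dm
 \lesssim D^{-\beta}+\|\nabla\rho\|_p^p\lesssim G,
\]
where we used $u=\sigma+\rho$ and the Hardy and Sobolev inequalities.
For $j\ge1$, the derivative of $\ell_{ij}(u_t)$ is
\[
 -\int(ax+b)\cdot\nabla\theta_j\,u^q\dm=-d\Phi_j(1,0)[a,b]+o(1).
\]
The remaining terms of $\cF_D$ do not depend on $t$. Since $d\Phi(1,0)$
is invertible, $|c_{ij}|\lesssim G$ for $j\ge1$.

To estimate $c_{i0}$, take $\varphi=W_i\chi(s_i)$ in
\eqref{eq:multipliers}, and use \eqref{eq:linearized} with
$\vartheta=1$. This gives
\[
 qA_0c_{i0}=(q-p)\int W_i^qy_i\dm+O(G)+o(|c|).
\]
On $\{s_i\ge\frac32\}$ we have $u\le3(u-W_i)$. So, everywhere,
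\[
 |u^q-W_i^q-qW_i^qy_i|\lesssim W_i^qz_i^2+|\rho|^q+\sum_{l\ne i}W_l^q.
\]
Integrating over $B_{D/2}$ and using \eqref{eq:decay}, we get
\[
 \frac{c_{i0}}{2\Lambda}=\ell_{i0}(u)=q\int W_i^qy_i\dm+O(G).
\]
Since $\Lambda\ge1/A_0$, the two relations yield
$|c_{i0}|\lesssim G+o(|c|)$. Hence $|c|\lesssim G$.
\end{proof}

\subsection{The distance to sums of bubbles}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, in (T) and (S)]
In view of Theorem~\ref{thm:main} and Lemmas~\ref{lem:minimizer}
and~\ref{lem:residual}, only the lower bound for the distance remains.
Suppose that, along a sequence $D\to\infty$, there are sums
$\sigma'=\sum_{j=1}^\nu b_jW[\lambda_j,\xi_j]$ with $b_j>0$ and
\begin{equation}
 \|\nabla(u_D-\sigma')\|_p^p=o(D^{-\beta}).
 \label{eq:too-close}
\end{equation}
The $b_j$ are bounded, since $\|\sigma'\|_q$ is. For each $i$ we have
$\sigma'(\cdot+\bar\xi_i)\rightharpoonup W$. So some $j$ has
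$|\log\lambda_j|+|\xi_j-\bar\xi_i|$ bounded along a subsequence, and no
$j$ has this property for two values of $i$. After relabeling, it
follows that $b_i\to1$, $\lambda_i\to1$ and $\xi_i-\bar\xi_i\to0$.

Fix a ball $K\Subset\Omega$ whose closure misses the $x_1$-axis. Then
$D^\beta\sigma'(D\,\cdot)$ converges in $C^1(\overline K)$ to a positive
multiple of
\[
 V(x):=\sum_{i=1}^\nu|x-ie_1|^{-\beta}.
\]
By \eqref{eq:too-close}, the gradient of $U_D:=D^\beta u_D(D\,\cdot)$
converges in $L^p(K)$ to the same multiple of $\nabla V$. Let
$\varphi\in C_c^\infty(K)$ and $\varphi_D:=\varphi(\cdot/D)$, so that
$\|\nabla\varphi_D\|_p\lesssim D^\alpha$. Since $(\beta+1)(p-1)=n-1$,
\[
 \int A(\nabla U_D)\cdot\nabla\varphi
 =\langle\cP(u_D),\varphi_D\rangle+\int u_D^{q-1}\varphi_D\dm.
\]
The first term on the right is $O(D^{\alpha-\beta})$ by
Lemma~\ref{lem:residual}, and $\alpha<\beta$. The second vanishes in
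(T). In (S), \eqref{eq:too-close} gives
$\|u_D\|_{L^q(DK)}\lesssim D^{-\beta/p}$. The second term is then
$O(D^{\alpha-\beta(q-1)/p})$, and it tends to zero because
$\alpha=\beta(p-1)/p$. Hence $V$ is $p$-harmonic in $K$.

However, $\nabla V\ne0$ in $K$, since the components of the summands'
gradients orthogonal to $e_1$ all point in the same direction. Let
$\psi_i$ be the angle between $\nabla V$ and $x-ie_1$. From
\[
 D^2|x|^{-\beta}
 =\beta|x|^{-\beta-2}\Bigl((\beta+2)\frac{x\otimes x}{|x|^2}-I\Bigr)
\]
we obtain the formula of Brustad~\cite{Brustad} (see also \cite{CZ}):
\[
 \dv A(\nabla V)
 =-(p-2)\beta(\beta+2)|\nabla V|^{p-2}
 \sum_{i=1}^\nu\frac{\sin^2\psi_i}{|x-ie_1|^{\beta+2}}.
\]
The vectors $x-e_1$ and $x-2e_1$ are not parallel for $x\in K$, so the
sum is positive. As $p\ne2$, $V$ is not $p$-harmonic in $K$. This
contradiction completes the proof.
\end{proof}

\end{document}
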